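\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Short proofs of self-similarity for some groups of type $FP_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four theorems of Kochloukova and Sidki on
self-similar $S$-arithmetic, affine and metabelian groups. For the projective
Borel group $PU(m,A)$ the proof yields a transitive finite-state action of
degree $p^l$ for every $l\geq m-1$, in place of the single value
$l=(m^3-m)/6$.
\end{abstract}

\maketitle

\section{Introduction}

This paper reproves Theorems A--D of Kochloukova and Sidki \cite{KS}. All four
are deduced from one elementary lemma on split extensions of abelian groups,
and no result of \cite{KS} is used.

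We begin with the terminology. Let $G$ act faithfully on the rooted tree of
words in a finite alphabet $T$. The action is \emph{self-similar}, or
\emph{state-closed}, of degree $|T|$ if for each $g\in G$ and $t\in T$ there
is $g|_t\in G$ such that $g(tu)=g(t)\,g|_t(u)$ for all words $u$. It is
\emph{transitive} if it is transitive on $T$. The \emph{states} of $g$ are the
elements obtained from $g$ by repeating the operations $g\mapsto g|_t$, and
the action is \emph{finite-state} if each element has finitely many states.
We give a group the same adjectives when it has such an action.

The first self-similar groups separated by the finiteness properties $FP_n$
were the metabelian groups of Bartholdi, Neuhauser and Woess \cite{BNW}.
Kochloukova and Sidki extended these in several directions by means of the
virtual endomorphisms of \cite{NS}. Related examples were then used by
Skipper, Witzel and Zaremsky \cite{SWZ} to separate simple groups by
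finiteness properties.

Section \ref{secA} treats the main family. Write $U(m,A)$ for the group of
invertible upper triangular $m\times m$ matrices over a commutative ring $A$,
and $PU(m,A)$ for its quotient by the scalar matrices. Throughout, $p$ is a
prime.

\medskip
\noindent{\bf Theorem A} {\it Let $f_0=x,f_1,\dots,f_{n-1}\in\F_p[x]$ be
distinct monic irreducible polynomials other than $x-1$, and let
$A=\F_p[x,1/f_0,\dots,1/f_{n-1}]$. For all integers $m\geq2$ and $l\geq m-1$,
the group $PU(m,A)$ is transitive, finite-state and state-closed of degree
$p^l$. In particular this holds for the cubic polynomial $l=(m^3-m)/6$.}

\medskip
The value $l=\sum_i i(m-i)=(m^3-m)/6$ is the one obtained in \cite{KS}; for
$m=1$ the group is trivial. As noted there, the work of Bux \cite{Bux} shows
that $PU(m,A)$ is of type $FP_n$ and not of type $FP_{n+1}$.

The proof in \cite{KS} divides the $(i,j)$ entry of a matrix by
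$(x-1)^{j-i}$. Its alphabet consists of unitriangular matrices, so it needs an
induction on $m$ to bound the degrees in their inverses, and then estimates
for triple matrix products, applied to a set of generators. We divide only the
entries above the diagonal in the last column, each by $x-1$. This is possible
because
\[
PU(m,A)\simeq A^{m-1}\rtimes U(m-1,A).
\]
The alphabet now consists of vectors, and all states of an element have the
same linear part. What varies is a vector of carries, which stays in a finite
additive group.

Letting an affine group act by arithmetic with carries is a known idea. It was
used for $\Z^n\rtimes GL_n(\Z)$ by Brunner and Sidki \cite{BrS}, and Bartholdi
and Silva \cite[Section 2]{BaSv} give a version for modules, with a
finite-state criterion in terms of a norm. The closest earlier works are
\cite[Section 6]{SWZ}, which treats one-dimensional affine groups over rings
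of $S$-integers and so corresponds to $m=2$, and Zaremsky's criterion
\cite[Corollary 4.5 and Example 4.7]{Z} for self-similarity of a split
extension along a bijective virtual endomorphism. Lemma \ref{split} below is a
variant of these criteria. Our contribution to Theorem A is the reduction to
the affine form, after which $l=m-1$ is given by the standard action, and the
use of a non-surjective virtual endomorphism to reach every larger $l$ at no
extra cost.

In Section \ref{secB} we consider the group $B(n,\F_p[x])$ of those matrices
in $GL_n(\F_p[x])$ in which $x-1$ divides every entry above the diagonal.

\medskip
\noindent{\bf Theorem B} {\it For every $n\geq2$ the group
$\F_p[x]^n\rtimes B(n,\F_p[x])$ is transitive, finite-state and state-closed
of degree $p$.}

\medskip
Here we keep the virtual endomorphism of \cite{KS}, which is modelled on
\cite{NS}. Only the verification is shortened. It needs no generating set, so
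it covers $n=2$ along with the range $n\geq3$ of \cite{KS}.

The last two sections concern metabelian groups. Section \ref{secC} proves the
following.

\medskip
\noindent{\bf Theorem C} {\it Let $Q$ be a finitely generated abelian group
acting faithfully on a finitely generated $\Z Q$-module $B$ of Krull dimension
$1$. Then $B\rtimes Q$ is a transitive self-similar group.}

\medskip
The idea of dividing by an element $\delta\in\Z Q$ comes from \cite{KS}. We
choose $\delta$ so that $1-r\delta$ is injective on $B$ for every $r\in\Z Q$.
One application of Nakayama's lemma then replaces the prime filtration, the
appeal to residual finiteness and the localizations used there. For
obstructions in Krull dimension $2$ see \cite{KL}.

Section \ref{secD} deals with examples of arbitrary Krull dimension.

\medskip
\noindent{\bf Theorem D} {\it Let $d\geq1$, and let $g\in\F_p[x]$ satisfy
$g(1)\neq0$ and not be a scalar multiple of any $x^j$, $j\geq0$. Put
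\[
\widetilde A=\bigotimes_{i=1}^d\F_p[x_i^{\pm1},1/g(x_i)],\qquad
\widetilde Q=\langle x_1,\dots,x_d,y_1,\dots,y_d\rangle\simeq\Z^{2d},
\]
where $x_i$ and $y_i$ multiply $\widetilde A$ by $x_i$ and $g(x_i)$
respectively. Then $\widetilde A\rtimes\widetilde Q$ is a transitive
self-similar group of degree $p^3$.}

\medskip
In \cite{KS} this is derived by localizing the action of $C_p\wr\Z^d$ found by
Dantas and Sidki \cite{DS}. We borrow the cyclic shift of the variables from
\cite{DS} and combine it with the classical Cartier operator, so that
faithfulness comes down to extracting a constant term. For wreath products,
compare also \cite[Proposition 6.1]{BaSi}.

\section{Preliminaries}

\subsection{Preliminaries on virtual endomorphisms}

All actions and modules are on the left. A \emph{virtual endomorphism} of $G$
is a homomorphism $f:H\to G$ defined on a subgroup $H$ of finite index. It is
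\emph{simple} if no non-trivial normal subgroup $K$ of $G$ satisfies $K\leq H$
and $f(K)\leq K$. We include the proof of the following standard fact from
\cite{NS}.

\begin{lemma}\label{NS}
Let $f:H\to G$ be a simple virtual endomorphism and let $T\ni1$ be a left
transversal of $H$. For $g\in G$ and $t\in T$ write $gt=t'h$ with $t'\in T$
and $h\in H$, and put $g(t)=t'$ and $g|_t=f(h)$. Then the recursion
$g(tu)=g(t)\,g|_t(u)$ defines a faithful, transitive, self-similar action of
$G$ of degree $[G:H]$.
\end{lemma}

\begin{proof}
On $T$ this is the transitive action of $G$ on $G/H$. We have $1|_t=1$ and
$(g_1g_2)|_t=g_1|_{g_2(t)}\,g_2|_t$, so by induction on the length of words
the recursion defines an action. Its kernel $K$ fixes the letter $1$, so
$K\leq H$. For $k\in K$ the state $k|_1=f(k)$ also acts trivially. Thus
$f(K)\leq K$, and $K=1$.
\end{proof}

\subsection{Preliminaries on split extensions}

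Let $V$ be an abelian group, let $L\leq\operatorname{Aut}(V)$, and let
$G=V\rtimes L$, with product $(v,b)(v',b')=(v+bv',bb')$. Suppose given an
$L$-invariant subgroup $W$ of finite index in $V$, a subgroup $L_0$ of finite
index in $L$, and homomorphisms $\phi:W\to V$ and $\alpha:L_0\to L$ with
\begin{equation}\label{compat}
\phi(bw)=\alpha(b)\phi(w)\qquad(b\in L_0,\ w\in W).
\end{equation}
We consider two conditions.
\begin{itemize}
\item[(S)] The only $L$-invariant subgroup $M\leq W$ with $\phi(M)\leq M$ is
$M=0$.
\item[(F)] Every finite subset of $V$ lies in a finite subgroup $E\leq V$ with
$\phi(E\cap W)\leq E$.
\end{itemize}

\begin{lemma}\label{split}
If {\rm(S)} holds, then $G$ has a faithful, transitive, self-similar action of
degree $[V:W][L:L_0]$. If moreover $L_0=L$, the map $\alpha$ has finite order
and {\rm(F)} holds, then the action can be taken finite-state.
\end{lemma}

\begin{proof}
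By (\ref{compat}), $f(w,b)=(\phi(w),\alpha(b))$ is a homomorphism from
$H=W\rtimes L_0$ to $G$. Let $K\leq H$ be normal in $G$ with $f(K)\leq K$. By
(S) we have $K\cap V=0$, so $K$ centralizes $V$. Since $L$ acts faithfully,
this forces $K\leq V$. Hence $K$ is trivial and Lemma \ref{NS} applies.

For the second assertion take a transversal $T\ni0$ of $W$ in $V$; it is also
a left transversal of $H$ in $G$. If $t'\in T$ represents the coset $v+bt+W$,
then $(v,b)(t,1)=(t',1)(v+bt-t',b)$, so
\begin{equation}\label{state}
(v,b)|_t=\bigl(\phi(v+bt-t'),\,\alpha(b)\bigr).
\end{equation}
Given $(v,b)\in G$, let $Y$ be the finite set $\{\alpha^j(b)\mid j\geq0\}$,
and choose $E$ as in (F) containing $v$, $T$ and $YT$. The finite set
$E\times Y$ contains $(v,b)$, and by (\ref{state}) it is closed under taking
states.
\end{proof}

\subsection{Preliminaries from commutative algebra}

The following textbook facts are needed only for Theorem C. Let $R$ be a
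finitely generated commutative ring and $M$ a finitely generated $R$-module.
\begin{itemize}
\item[(C1)] $M$ has finitely many associated primes. They include the primes
minimal over $\operatorname{ann}M$, and an element of $R$ lying in none of
them acts injectively on $M$ \cite[Theorem 3.1]{E}.
\item[(C2)] An ideal contained in a finite union of prime ideals is contained
in one of them \cite[Lemma 3.3]{E}.
\item[(C3)] If $\delta\in R$ and $M=\delta M$, then $(1-r\delta)M=0$ for some
$r\in R$ \cite[Corollary 4.7]{E}.
\item[(C4)] If all primes containing $\operatorname{ann}M$ are maximal, then
$M$ is finite. Indeed $M$ has finite length \cite[Corollary 2.17]{E}, and
$R/\mathfrak m$ is finite for each maximal ideal $\mathfrak m$
\cite[Theorem 4.19]{E}.
\end{itemize}

\section{Projective Borel groups as affine groups: proof of Theorem A}
\label{secA}

Put $r=m-1$ and $\pi=x-1$. Each element of $PU(m,A)$ has exactly one
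representative with last diagonal entry $1$, namely
\[
\begin{pmatrix}b&v\\0&1\end{pmatrix},\qquad b\in L=U(r,A),\quad v\in V=A^r.
\]
These representatives form a group, so $PU(m,A)\simeq V\rtimes L$, and $L$
acts faithfully on $V$. Let $e=l-r+1\geq1$ and define
\[
W=(\pi A)^{r-1}\times\pi^eA,\qquad \phi(w)=w/\pi,\qquad L_0=L,\qquad
\alpha=\mathrm{id}.
\]
The subgroup $W$ is $L$-invariant, because an upper triangular matrix
preserves $\pi V$ and multiplies the last coordinate by a unit. Equation
(\ref{compat}) holds because $\pi$ is a scalar. As $\pi$ is coprime to the
$f_i$, we have $A/\pi^jA\simeq\F_p[x]/(\pi^j)$ for all $j\geq1$. Hence
$[V:W]=p^{r-1+e}=p^l$.

\smallskip
\emph{Condition} (S). If $M\leq W$ and $\phi(M)\leq M$, then the coordinates
of elements of $M$ are divisible in $A$ by all powers of $\pi$. A non-zero
rational function vanishes only to finite order at $x=1$, so $M=0$.

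\smallskip
\emph{Condition} (F). Given a finite subset of $V$, choose a power $h$ of
$f_0\cdots f_{n-1}$ that clears its denominators. For $N$ large the subset
lies in the finite group
\[
E=\{v\in V\mid\text{the coordinates of $hv$ are polynomials of degree}\leq N\}.
\]
If $w\in E\cap W$, then the coordinates of $hw$ lie in
$\F_p[x]\cap\pi A=\pi\F_p[x]$. Dividing them by $\pi$ gives polynomials of
degree at most $N$, so $w/\pi\in E$.

\smallskip
Lemma \ref{split} now gives a faithful, transitive, finite-state, self-similar
action of degree $p^l$. Finally $(m^3-m)/6=(m-1)\cdot m(m+1)/6\geq m-1$ for
$m\geq2$. This proves Theorem A. \qed

\medskip
The group $A^*$ is finitely generated and spans $A$ additively. So $PU(m,A)$
is generated by finitely many diagonal matrices together with the elementary
matrices $I+e_{ij}$, $i<j$, and is an automata group in the sense of
\cite{KS}. The proof also works with any irreducible polynomial $\pi$ coprime
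to the $f_i$, and then gives degree $p^{l\deg\pi}$.

\section{Affine groups of degree $p$: proof of Theorem B}\label{secB}

Let $\pi=x-1$, $V=\F_p[x]^n$ and $L=L_0=B(n,\F_p[x])$. The subgroup
$W=\pi\F_p[x]\times\F_p[x]^{n-1}$ has index $p$ and is $L$-invariant. Let
$\tau\in GL_n(\F_p(x))$ be given by
\[
\tau(w_1,\dots,w_n)=(w_2,\dots,w_n,w_1/\pi).
\]
Then $\tau W=V$ and $\tau^n=\pi^{-1}I$. Write an element of $L$ in blocks of
sizes $1$ and $n-1$. We have
\[
\tau\begin{pmatrix}a&\pi u\\c&D\end{pmatrix}\tau^{-1}
=\begin{pmatrix}D&\pi c\\u&a\end{pmatrix}\in L.
\]
So $\phi=\tau|_W$ and $\alpha(b)=\tau b\tau^{-1}$ satisfy (\ref{compat}), and
$\alpha^n=\mathrm{id}$. If $M\leq W$ and $\tau M\leq M$, then
$M\leq\bigcap_j\pi^jV=0$, which is (S). Since $\phi$ does not raise degrees,
(F) holds with $E$ the group of vectors whose coordinates have degree at most
$N$, for $N$ large. Theorem B follows from Lemma \ref{split}. \qed

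\section{Modules of Krull dimension one: proof of Theorem C}\label{secC}

Put $R=\Z Q$. Let $P_1,\dots,P_s$ be the associated primes of $B$, and choose
maximal ideals $\mathfrak m_i\supseteq P_i$. A prime containing
$\bigcap_i\mathfrak m_i$ contains some $\mathfrak m_i$ and is therefore
maximal. By (C2) there is an element
\[
\delta\in\mathfrak m_1\cap\dots\cap\mathfrak m_s
\quad\text{lying in no non-maximal }P_i.
\]
Since $B$ is Noetherian, $\delta^k$ and $\delta^{k+1}$ have the same kernel on
$B$ for some $k\geq0$. Hence
\[
\phi:W=\delta^{k+1}B\longrightarrow B,\qquad\phi(\delta^{k+1}v)=\delta^kv,
\]
is a well-defined $R$-linear map, and $\delta\phi(w)=w$ for all $w\in W$.

We check that $W$ has finite index. As $R/\operatorname{ann}B$ has dimension
$1$, a non-maximal prime containing $\operatorname{ann}B$ is minimal over
$\operatorname{ann}B$. By (C1) it is one of the $P_i$, so it does not contain
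$\delta$. Thus all primes containing $\operatorname{ann}(B/W)$ are maximal,
and $B/W$ is finite by (C4).

Now let $M\leq W$ be a submodule with $\phi(M)\leq M$. Then
$M=\delta\phi(M)\leq\delta M\leq M$, so $(1-r\delta)M=0$ for some $r\in R$ by
(C3). But $1-r\delta$ lies in no $\mathfrak m_i$, hence in no $P_i$, and so it
is injective on $B$ by (C1). Therefore $M=0$, which is (S). Theorem C follows
from Lemma \ref{split} with $V=B$, $L=L_0=Q$ and $\alpha=\mathrm{id}$. \qed

\section{A Cartier operator: proof of Theorem D}\label{secD}

Regard $V=\widetilde A$ as the subring of $\F_p(x_1,\dots,x_d)$ obtained from
$\Lambda=\F_p[x_1^{\pm1},\dots,x_d^{\pm1}]$ by inverting the $g(x_i)$. Since
$g$ has an irreducible factor coprime to $x$, the $2d$ elements $x_i,g(x_i)$
are multiplicatively independent. We may therefore identify $\widetilde Q$
with the group $L$ of units that they generate. As $L$ spans $V$ additively,
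the $L$-invariant subgroups of $V$ are its ideals. Let $W$ be the kernel of
evaluation at $(1,\dots,1)$, which is defined on $V$ because $g(1)\neq0$. It
is an ideal of index $p$.

Let $\sigma$ be the endomorphism of the field $\F_p(x_1,\dots,x_d)$ with
\[
\sigma(x_i)=x_{i+1}\quad(i<d),\qquad\sigma(x_d)=x_1^p.
\]
Since $g(x_1^p)=g(x_1)^p$, it maps $V$ into $V$ and maps $L$ isomorphically
onto a subgroup $L_0$ of index $p^2$, which contains all $p$-th powers in $L$.
Let $\alpha=\sigma^{-1}:L_0\to L$.

Sorting monomials by the exponent of $x_1$ modulo $p$ gives
$\Lambda=\bigoplus_{j=0}^{p-1}x_1^j\sigma(\Lambda)$. Every element of $V$ has
the form $h/q=hq^{p-1}/q^p$ with $h\in\Lambda$ and $q\in L$, so denominators
can always be taken in $\sigma(L)$. Clearing them, we see that every $a\in V$
has a unique expression
\[
a=\sigma(a_0)+x_1\sigma(a_1)+\dots+x_1^{p-1}\sigma(a_{p-1}),\qquad a_j\in V.
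\]
Put $\phi(a)=a_0$. This map is additive and satisfies
$\phi(\sigma(q)a)=q\phi(a)$ for $q\in L$. Its restriction to $W$ therefore
satisfies (\ref{compat}). On monomials,
\[
\phi(x_1^{k_1}\cdots x_d^{k_d})=
\begin{cases}
x_1^{k_2}\cdots x_{d-1}^{k_d}\,x_d^{k_1/p}&\text{if }p\mid k_1,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\phi^d$ divides all the exponents by $p$ when this is possible, and
kills the monomial otherwise. It follows that a sufficiently high power of
$\phi$ sends any given $h\in\Lambda$ to its constant term.

Suppose that $M\leq W$ is a non-zero ideal of $V$ with $\phi(M)\leq M$. It
contains a non-zero element of $\Lambda$. Dividing that element by one of its
terms, we get $h\in M\cap\Lambda$ with constant term $1$. Then
$1=\phi^N(h)\in M$ for large $N$, contradicting $M\leq W$. So (S) holds, and
Lemma \ref{split} gives a faithful, transitive, self-similar action of degree
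$p\cdot p^2=p^3$. \qed

\begin{thebibliography}{99}

\bibitem{BNW} L. Bartholdi, M. Neuhauser, W. Woess, \emph{Horocyclic products
of trees}, J. Eur. Math. Soc. 10 (2008), 771--816.

\bibitem{BaSi} L. Bartholdi, S. N. Sidki, \emph{Self-similar products of
groups}, arXiv:1805.04732.

\bibitem{BaSv} L. Bartholdi, P. V. Silva, \emph{Groups defined by automata},
arXiv:1012.1531.

\bibitem{BrS} A. M. Brunner, S. Sidki, \emph{The generation of $GL(n,\Z)$ by
finite state automata}, Internat. J. Algebra Comput. 8 (1998), 127--139.

\bibitem{Bux} K.-U. Bux, \emph{Finiteness properties of soluble arithmetic
groups over global function fields}, Geom. Topol. 8 (2004), 611--644.

\bibitem{DS} A. C. Dantas, S. N. Sidki, \emph{On state-closed representations
of restricted wreath product of groups of type $G_{p,d}=C_p\wr C^d$},
arXiv:1505.05165.

\bibitem{E} D. Eisenbud, \emph{Commutative algebra with a view toward
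algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{KL} D. H. Kochloukova, M. de Sousa Luiz, \emph{Non self-similar
metabelian groups}, arXiv:2509.05798.

\bibitem{KS} D. H. Kochloukova, S. N. Sidki, \emph{Self-similar groups of type
$FP_n$}, arXiv:1710.04745.

\bibitem{NS} V. Nekrashevych, S. Sidki, \emph{Automorphisms of the binary
tree: state-closed subgroups and dynamics of $1/2$-endomorphisms}, in: Groups:
topological, combinatorial and arithmetic aspects, London Math. Soc. Lecture
Note Ser. 311, Cambridge Univ. Press, 2004, 375--404.

\bibitem{SWZ} R. Skipper, S. Witzel, M. C. B. Zaremsky, \emph{Simple groups
separated by finiteness properties}, Invent. Math. 215 (2019), 713--740;
arXiv:1712.05361.

\bibitem{Z} M. C. B. Zaremsky, \emph{Embedding finitely presented self-similar
groups into finitely presented simple groups}, arXiv:2405.09722.

\end{thebibliography}

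\end{document}
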